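\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the formula for the $\Z_3$-Ramsey number of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ with $3\mid e(G)$, let $R(G,\Z_3)$ be the smallest $N$ for which
every $\Z_3$-coloring of the edges of $K_N$ has a copy of $G$ whose colors add up
to zero. Alvarado, Colucci and Parente determined this number for all forests,
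proving a corrected version of a conjecture of Caro: for an $n$-vertex forest
without isolated vertices it equals $n$, $n+1$ or $n+2$, according to the degree
sequence. We give a short, self-contained proof of their theorem. Its main step
shows that, unless the forest is a star, a matching or $P_4$, a counterexample to
the upper bound would have the form $\chi(xy)=h(x)+h(y)$ on all edges but at most
one. In such a coloring a zero-sum copy can be found directly from the degrees.
\end{abstract}

\section{Introduction and statement of the theorem}

Among any $2k-1$ integers there are $k$ whose sum is divisible by $k$. This
theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ} led Bialostocki and
Dierker~\cite{BD90,BD92} to the following Ramsey problem. Given a coloring
$\chi:E(K_N)\to\Z_k$, the \emph{sum} of a subgraph $H$ is
$\sum_{e\in E(H)}\chi(e)$, and $H$ is \emph{zero-sum} if its sum is $0$. When
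$k\mid e(G)$, we write $R(G,\Z_k)$ for the smallest $N$ for which every such
coloring has a zero-sum copy of $G$.

For $k=2$ these numbers were all found by Caro~\cite{Caro94}. For $k=3$ he
conjectured a formula for trees (see~\cite{CM}), and Caro and Mifsud~\cite{CM}
proved that $R(F,\Z_3)\le |V(F)|+2$ for forests. Alvarado, Colucci and
Parente~\cite{ACP} then corrected the formula and proved it for all forests. In
their terminology, a forest $F$ with $3\mid e(F)$ has
\begin{itemize}[leftmargin=2.2em]
\item \emph{type $2$} if it is a star, or all its degrees are $1$ modulo $3$;
\item \emph{type $1$} if it does not have type $2$, and either none of its degrees
is divisible by $3$, or one degree is divisible by $3$ and all the rest are $1$
modulo $3$;
\item \emph{type $0$} in all other cases.
\end{itemize}

\begin{theorem}[Alvarado, Colucci and Parente~\cite{ACP}]\label{thm:main}
Let $F$ be an $n$-vertex forest without isolated vertices such that $3\mid e(F)$.
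If $F$ has type $t$, then
\[
R(F,\Z_3)=n+t.
\]
\end{theorem}

The argument in~\cite{ACP}, which is the only one we know of, sorts the colorings
and the forests by how many disjoint switching configurations they contain, and
then works through several multi-parameter families of forests. More recently,
Chi and He~\cite{CH} used switching to prove $R(G,\Z_3)\le |V(G)|+4$ for all graphs
on at least six vertices with $3\mid e(G)$ and an induced $P_4$ or $2K_2$. Their
method relies on spare vertices, which Theorem~\ref{thm:main} does not provide
when $t=0$. The purpose of this note is to prove Theorem~\ref{thm:main} briefly
and without quoting any other result.

\section{Preliminaries and overview of the main result}

Congruences are modulo $3$, and $d(v)$ is the degree of $v$. A \emph{pendant edge}
$\ell p$ joins a leaf $\ell$, always written first, to its \emph{parent} $p$. The
path on $j$ vertices is $P_j$. A \emph{spider} is a star with every edge
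subdivided once. Deleting its center leaves disjoint edges, called \emph{legs}.

Let $\chi$ color the complete graph on a vertex set $V$. A vertex $u$
\emph{separates} two other vertices $x,y$ if $\chi(ux)\ne\chi(uy)$. If no vertex
separates any pair, then $\chi$ is constant. For distinct $x,y\in V$ we put
\[
g_{xy}(u)=\chi(xu)-\chi(yu)\qquad(u\in V\setminus\{x,y\}).
\]
Since $3\mid e(F)$, adding a constant to $\chi$ does not change the sum of any
copy of $F$.

\begin{definition}[nearly additive coloring]\label{def:additive}
A coloring $\chi$ is \emph{nearly additive} if there are a function $h:V\to\Z_3$,
an edge $ss'$ and an element $\eps\in\Z_3$, possibly zero, such that
$\chi(ss')=h(s)+h(s')+\eps$ and $\chi(xy)=h(x)+h(y)$ for every other edge $xy$.
\end{definition}

A \emph{switch} is a choice between two ways of placing part of a copy of $F$ that
give different sums. Two switches are \emph{independent} if they can be made
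simultaneously and their effects on the sum add up.

\begin{lemma}[two switches]\label{lem:switch}
Among the four copies given by two independent switches, one is zero-sum.
\end{lemma}

\begin{proof}
The sums are $\sigma$, $\sigma+\alpha$, $\sigma+\beta$, $\sigma+\alpha+\beta$ with
$\alpha,\beta\ne0$. Either $\beta$ or $\alpha+\beta$ equals $-\alpha$, so all three
residues occur.
\end{proof}

A function is \emph{almost constant} if it takes the same value at all points of
its domain, with at most one exception.

\begin{lemma}[two pairs]\label{lem:pairs}
If $|X|\ge4$ and $f:X\to\Z_3$ is not almost constant, then there are distinct
$a,a',b,b'\in X$ with $f(a)\ne f(a')$ and $f(b)\ne f(b')$.
\end{lemma}

\begin{proof}
A most frequent value of $f$ is taken at two points $a,b$ and missed at two points
$a',b'$.
\end{proof}

\subsection{Overview of the proof}

Stars, matchings and $P_4$ take a few lines each. For every other forest, the
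upper bound is proved in three steps:
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item if there is no zero-sum copy, then every $g_{xy}$ is almost constant;
\item if every $g_{xy}$ is almost constant, then the coloring is nearly additive;
\item every nearly additive coloring has a zero-sum copy.
\end{enumerate}

Several ingredients come from earlier work. Lemma~\ref{lem:switch}, a case of the
Cauchy--Davenport theorem, is used in the same way in~\cite{CM,ACP}. Exchanging
two leaves, reversing a pendant edge, and exchanging vertices of different degrees
in a coloring of the form $h(x)+h(y)$ all appear in~\cite{ACP}, where those
colorings are called CC colorings. Chi and He~\cite{CH} also reduce their problem
to such colorings, and they also make a switch effective by repositioning one
neighbor, as we do in step~(i).

The saving comes from placing both switches of step~(i) on the \emph{same} two
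vertices $x,y$, instead of on disjoint parts of the forest. This needs very little
from the forest, and it leads to the single family of colorings in step~(ii).

\section{Lower bounds}

The constructions below are those of~\cite{CM,ACP}, up to renaming the colors.

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:main}, $R(F,\Z_3)\ge n+t$.
\end{proposition}

\begin{proof}
This is trivial for $t=0$. If $F$ is a star, give color $1$ to a Hamilton cycle of
$K_{n+1}$ and color $0$ to the other edges. A copy of $F$ uses all edges at its
center but one, so its sum is $1$ or $2$.

In the other cases, fix a set $X$ of vertices of $K_{n+t-1}$ and color each edge
by its number of ends in $X$. The sum of a copy is then the sum of the degrees of
the vertices placed in $X$. If $t=1$ and no degree is divisible by $3$, take
$|X|=1$, and the sum is nonzero. Otherwise take $|X|=2$. The sum is then $0+1$ or
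$1+1$ when $t=1$, and it is $1$ or $1+1$ when $t=2$.
\end{proof}

\section{Upper bounds}

We begin by deducing the upper bound from four statements, which are proved in the
subsections that follow. Together with Proposition~\ref{prop:lower}, it gives
Theorem~\ref{thm:main}.

\begin{theorem}[upper bounds]\label{thm:upper}
Under the hypotheses of Theorem~\ref{thm:main}, $R(F,\Z_3)\le n+t$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basic} we may assume that $F$ is not a star, a matching or
$P_4$. Then $n+t\ge6$, because either $e(F)\ge6$, or $F=P_3\cup P_2$ and $t=1$.
Suppose that a coloring of $K_{n+t}$ has no zero-sum copy of $F$. By
Proposition~\ref{prop:rows} every $g_{xy}$ is almost constant, so the coloring is
nearly additive by Lemma~\ref{lem:structure}. This contradicts
Proposition~\ref{prop:additive}.
\end{proof}

From now on $N=n+t$, and $\chi$ is a coloring of $K_N$ with vertex set $V$. Let $G$
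be $F$ with $t$ isolated vertices added, so that copies of $F$ are given by
bijections $\varphi:V(G)\to V$. When we describe $\varphi$, the vertices not
mentioned are placed arbitrarily. The type of $F$ enters the main argument through
one fact: $G$ has distinct vertices $z,w$ with
\begin{equation}\label{eq:zw}
d(z)\equiv0\qquad\text{and}\qquad d(w)\not\equiv1.
\end{equation}
For $t=0$ this follows from the definition. For $t=1$ let $z$ be the isolated
vertex, and recall that not all degrees of $F$ are $1$ modulo $3$. For $t=2$ take
the two isolated vertices. We fix $z$ and $w$, and note that neither is a leaf.

If $F$ is not a star, then each pendant edge is disjoint from some other pendant
edge: use another component or, if $F$ is a tree, a leaf with a different parent.

\subsection{Stars, matchings and $P_4$}

These cases are classical (see~\cite{BD92,Caro96}), and we prove them for
completeness. The argument for matchings starts as in~\cite{CM}.

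\begin{proposition}\label{prop:basic}
If $F$ is a star, a matching or $P_4$, then $\chi$ has a zero-sum copy of $F$.
\end{proposition}

\begin{proof}
\emph{Stars.} Each vertex of $K_N$ lies on $e(F)+2$ edges. Among any five of them,
three have equal colors or three have distinct colors, and such a triple is
zero-sum. Select disjoint zero-sum triples until only two edges remain.

\emph{Matchings.} Let $k=e(F)$, so that $N=2k+2$. We may assume that some $x$
separates a pair $a,a'$. Put $T=\{x,a,a'\}$. Suppose some $y$ separates a pair
$b,b'$, with all three outside $T$. Take a perfect matching of the other $2k-4$
vertices, add $xa$ or $xa'$, add $yb$ or $yb'$, and apply Lemma~\ref{lem:switch}.
Otherwise the edges avoiding $T$ all have one color, which we may take to be $0$.
Choose three disjoint edges from $T$ to $V\setminus T$. Some $j\ge1$ of them have
sum zero, since one has color $0$, or two have colors $1$ and $2$, or all three
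have the same color. These $j$ edges miss $2k-1-j\ge2(k-j)$ vertices of
$V\setminus T$, on which we complete the matching in color $0$.

\emph{The path $P_4$.} Here $N=5$. Two of the four edges at a vertex $x$ have the
same color, so we may write $V=\{x,a,a',b,b'\}$ and assume $\chi(xa)=\chi(xa')=0$.
Suppose no $P_4$ is zero-sum. The paths $a'xab$, $axa'b$ and $xaba'$ force
$\chi(ab)=\chi(a'b)=\alpha$ for some $\alpha\ne0$. Likewise
$\chi(ab')=\chi(a'b')=\beta\ne0$, and the path $bab'a'$ forces $\beta=-\alpha$. Now
the paths $xabb'$, $xab'b$ and $abb'a'$ have sums $\chi(bb')+\alpha$,
$\chi(bb')-\alpha$ and $\chi(bb')$, one of which is zero.
\end{proof}

\subsection{Two switches on one pair of vertices}

Given disjoint pendant edges $\ell p$ and $mq$, let
$W=V(G)\setminus\{\ell,p,m,q\}$. For $v\in W$, let $\eta(v)=1$ if $v$ is adjacent
to $p$ but not to $q$, let $\eta(v)=-1$ if $v$ is adjacent to $q$ but not to $p$,
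and let $\eta(v)=0$ otherwise.

\begin{lemma}[choice of pendant edges]\label{lem:pendant}
If $F$ is not a star, a matching, $P_4$ or a spider, then $\ell p$ and $mq$ can be
chosen so that $\eta$ is not constant.
\end{lemma}

\begin{proof}
If $\eta$ were identically $1$, then all vertices of $W$ would be leaves at $p$,
and $d(q)\in\{1,2\}$. This would force $z=p$ and $e(F)=d(p)+1\equiv1$, which is
false. By symmetry, $\eta$ is never identically $-1$.

Suppose then that $\eta$ is identically $0$ for every choice. As $F$ is not a
matching, we can fix a pendant edge $\ell p$ with $d(p)\ge2$. Let $mq$ be any
pendant edge disjoint from it. Every neighbor of $p$ other than $\ell$ is equal or
adjacent to $q$. Since $F$ has no cycle, there is exactly one such neighbor $r$,
and so $d(q)=d(p)=2$. Hence either $q=r$ and $\ell pqm$ is a component of $F$, or
the neighbors of $q$ are $m$ and $r$. In both cases $r$ is not a leaf, so every
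leaf other than $\ell$ can serve as $m$. Thus all leaves lie in the component of
$r$. Either this component is $P_4$, or each leaf is joined to $r$ through a vertex
of degree $2$. So $F$ is $P_4$ or a spider, a contradiction.
\end{proof}

\begin{proposition}[switching]\label{prop:rows}
Suppose that $F$ is not a star, a matching or $P_4$. If some $g_{xy}$ is not almost
constant, then $\chi$ has a zero-sum copy of $F$.
\end{proposition}

\begin{proof}
Write $g=g_{xy}$. Since $N\ge6$, Lemma~\ref{lem:pairs} gives distinct
$a,a',b,b'\in V\setminus\{x,y\}$ with $g(a)\ne g(a')$ and $g(b)\ne g(b')$. By
Lemma~\ref{lem:switch}, it is enough to find two independent switches.

\medskip
\textbf{Case 1: $F$ is not a spider.} Take $\ell p$ and $mq$ from
Lemma~\ref{lem:pendant}, and $u,u'\in W$ with $\eta(u)\ne\eta(u')$. Choose a
bijection $\varphi:W\to V\setminus\{x,y,a,a'\}$ that sends $u,u'$ to $b,b'$, and
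put
\[
D=\sum_{v\in W}\eta(v)\,g(\varphi(v)).
\]
Exchanging the images of $u$ and $u'$ changes $D$ by
$(\eta(u)-\eta(u'))(g(b')-g(b))\ne0$, so we may assume that $D\ne0$. Keep $\varphi$
fixed on $W$, and complete the copy by making two choices:
\begin{itemize}[leftmargin=2.2em]
\item place $(p,q)$ on $(x,y)$ or on $(y,x)$;
\item use $\{xa,ya'\}$ or $\{xa',ya\}$ as the two pendant edges.
\end{itemize}
All four combinations are copies of $F$. The first choice affects only the edges
between $\{x,y\}$ and $\varphi(W)$, and its two options differ in sum by $D$. The
second affects only the two pendant edges, and its options differ by $g(a)-g(a')$.
These are independent switches.

\medskip
\textbf{Case 2: $F$ is a spider.} Since $3\mid e(F)$, there are at least three
legs, and $N\ge7$. If the center is placed on a vertex that separates a pair, and a
leg is placed on that pair, then reversing the leg is a switch. If two parents are
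placed on $v,v'$, and their leaves on two vertices where $g_{vv'}$ differs, then
exchanging the leaves is a switch. Switches that use different legs are
independent.

As $g(b)\ne g(b')$, one of $x,y$ separates $b,b'$, and by symmetry we assume that
$x$ does. If $x$ also separates $a,a'$, put the center on $x$ and legs on $aa'$ and
$bb'$. Otherwise $y$ separates $a,a'$, and we pick
$u\in V\setminus\{x,y,a,a',b,b'\}$. If $u$ separates $a,a'$, put the center on $u$,
a leg on $aa'$, and two other parents on $x,y$ with their leaves on $b,b'$. If it
does not, then $g_{yu}(a)\ne g_{yu}(a')$. In that case put the center on $x$, a leg
on $bb'$, and two other parents on $y,u$ with their leaves on $a,a'$. Each of these
placements has two independent switches.
\end{proof}

\subsection{Colorings in which every $g_{xy}$ is almost constant}

The next lemma makes no reference to the forest.

\begin{lemma}[structure]\label{lem:structure}
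If $N\ge6$ and every $g_{xy}$ is almost constant, then $\chi$ is nearly additive.
\end{lemma}

\begin{proof}
Let $\kappa(x,y)$ be the value that $g_{xy}$ takes at all points but at most one.
It is unique because $N-2\ge4$, and $\kappa(y,x)=-\kappa(x,y)$. For distinct
$x,y,r$, the definition of these functions gives the $N-2$ identities
\begin{align*}
g_{xy}(u)+g_{yr}(u)+g_{rx}(u)&=0\qquad(u\notin\{x,y,r\}),\\
g_{xy}(r)+g_{yr}(x)+g_{rx}(y)&=0.
\end{align*}
Each of the three functions is evaluated at each point of its domain exactly once
in this list. So at most three of the identities involve an exceptional value, and
any remaining one reads $\kappa(x,y)+\kappa(y,r)+\kappa(r,x)=0$. Fix $o\in V$, and
put $h(o)=0$ and $h(x)=\kappa(x,o)$ for $x\ne o$. Then $\kappa(x,y)=h(x)-h(y)$ for
all $x\ne y$.

Consider the coloring $\psi(xy)=\chi(xy)-h(x)-h(y)$. Since
$\psi(xu)-\psi(yu)=g_{xy}(u)-\kappa(x,y)$, \emph{each pair of vertices is separated
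in $\psi$ by at most one vertex}. We claim that $\psi$ has the same color $c$ on
all edges but at most one. The lemma then follows on replacing $h$ by $h-c$,
because $-2c=c$.

We may assume that some $s$ separates a pair $x,y$ in $\psi$. Put $c=\psi(xy)$, and
let $r\notin\{s,x,y\}$. As $r$ does not separate $x,y$, we have
$\psi(rx)=\psi(ry)$. Also, $s$ separates $r$ from one of $x,y$, say from $x$, so no
other vertex separates $r,x$. Applying this to $y$ gives $\psi(ry)=\psi(xy)$. Hence
$\psi(rx)=\psi(ry)=c$ for every such $r$. Applying it to any
$r'\notin\{s,x,y,r\}$ then gives $\psi(rr')=\psi(xr')=c$. So all edges avoiding $s$
have color $c$. Finally, if two edges $ss'$ and $ss''$ had colors other than $c$,
then both $s'$ and $s''$ would separate $s$ from any fourth vertex.
\end{proof}

\subsection{Nearly additive colorings}

It remains to embed the forest in the colorings just found.

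\begin{proposition}[embedding]\label{prop:additive}
If $F$ is not a star and $\chi$ is nearly additive, then $\chi$ has a zero-sum copy
of $F$.
\end{proposition}

\begin{proof}
Let $h$, $ss'$ and $\eps$ be as in Definition~\ref{def:additive}. The copy given by
$\varphi$ has sum
\[
\sum_{v\in V(G)}d(v)\,h(\varphi(v))\;+\;
\begin{cases}
\eps,&\text{if $ss'$ is an edge of the copy,}\\
0,&\text{otherwise.}
\end{cases}
\]
Since $3\mid e(F)$, we are free to add a constant to $h$. Fix disjoint pendant
edges $\ell p$ and $mq$, named so that $p\ne z$. No vertex is adjacent to both
$\ell$ and $m$.

\medskip
\textbf{Case 1: $\eps=0$.} If $h$ is almost constant, make it vanish outside one
vertex and place $z$ there. The sum is then zero. Otherwise apply
Lemma~\ref{lem:pairs} to $h$, and place $z,\ell$ on $a,a'$ and $w,m$ on $b,b'$.
By~\eqref{eq:zw}, exchanging $z$ with $\ell$ and exchanging $w$ with $m$ are
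independent switches, so Lemma~\ref{lem:switch} applies.

\medskip
\textbf{Case 2: $\eps\ne0$, and $h(a)\ne h(a')$ for some $a,a'\notin\{s,s'\}$.}
If $d(q)\le2$, let $v=q$. Otherwise the component of $q$ has at least three leaves,
and we let $v$ be one of them other than $\ell,m$. Then $d(v)\not\equiv0$, and the
vertices $p,\ell,m,z,v$ are distinct. Place $p,\ell$ on $s,s'$ and $z,v$ on $a,a'$.
Exchanging $\ell$ with $m$ only removes the term $\eps$, while exchanging $z$ with
$v$ changes the sum by $d(v)(h(a)-h(a'))\ne0$. Again Lemma~\ref{lem:switch}
applies.

\medskip
\textbf{Case 3: $\eps\ne0$, and $h$ is constant outside $\{s,s'\}$.} Make this
constant $0$, and put $\alpha=h(s)$ and $\beta=h(s')$. Placing $u,v$ on $s,s'$
gives the sum $\alpha d(u)+\beta d(v)$, plus $\eps$ if $uv\in E(G)$. If $\beta=0$,
take $u=z$, and let $v\in\{\ell,m\}$ be nonadjacent to $z$. The case $\alpha=0$ is
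symmetric. If $\beta=-\alpha$, take $u=\ell$ and $v=m$.

This leaves $\alpha=\beta\ne0$. We are done if two nonadjacent vertices have degree
sum divisible by $3$, so assume that there is no such pair. Then no degree is $2$
modulo $3$, since such a vertex could be paired with $\ell$ or $m$. In particular
$d(w)\equiv0$. The vertices of degree divisible by $3$ are pairwise adjacent, so
they are just $z$ and $w$, and all other degrees are $1$ modulo $3$. As $d(z)\ge3$,
there is an edge at $z$ other than $zw$, and placing it on $ss'$ gives the sum
$\alpha+\eps$. The number of edges meeting $\{z,w\}$ is
$d(z)+d(w)-1\not\equiv e(F)$, so some edge avoids both vertices, and placing it on
$ss'$ gives $2\alpha+\eps$. Since $\alpha$ and $\eps$ are nonzero, one of these two
sums is zero.
\end{proof}

\section{Open problems}

Two questions raised in~\cite{ACP} have since been answered. Chi, He and
Ma~\cite{CHM} completed the determination of $R(K_n,\Z_3)$, and Chi and
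He~\cite{CH} proved the sharp bound $R(G,\Z_3)\le|V(G)|+8$ for all graphs with
$3\mid e(G)$. An exact formula for general graphs does not seem to be known. Graphs
with two disjoint pendant edges may be within reach, since Case~1 of
Proposition~\ref{prop:rows} and Lemma~\ref{lem:structure} apply to every such graph
on at least six vertices for which $\eta$ is not constant.

For a prime $k$, Colucci and D'Emidio~\cite{CD} conjecture that
$R(F,\Z_k)\le|V(F)|+k-1$ for all sufficiently large forests with $k\mid e(F)$. It
would be interesting to know whether a colouring of $K_{|V(F)|}$ over $\Z_k$
without a zero-sum copy of a large forest $F$ admits a description as simple as
Definition~\ref{def:additive}, outside a few natural families of forests.

\end{document}
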